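# A short proof of universality in the one-sided exit problem for integrated processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada and Dereich proved that the survival probability of an integrated centred random walk or Lévy process does not depend on the process, up to powers of a logarithm. We give a short proof from textbook facts. It uses neither the Komlós–Major–Tusnády coupling nor the FKG inequality, and its key step is a gambler's ruin estimate. The proof also removes the logarithms and needs no exponential moment.

## 1. Introduction

By a *process* we mean a centred, non-degenerate Lévy process or random walk $X$ with $X_0=0$ and finite variance. A random walk is extended to real times by $X_t=X_{\lfloor t\rfloor}$. Fix a locally integrable kernel $K\ge0$, and let $J=\mathbb N_0$ or $J=[0,\infty)$. Put

$$
Ix(t)=\int_0^tK(t-s)\,x(s)\,ds,\qquad \kappa(t)=\int_0^tK(s)\,ds,
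$$

$$
A_T=\{x:\ Ix(t)\le1\text{ for all }t\in J\cap[0,T]\},\qquad p_X(T)=\mathbb P(X\in A_T).
$$

### Known results

**Theorem** (Aurzada and Dereich [1, Theorem 1.1]). *Suppose that $K(s)\le k(s^{\alpha-1}+s^{\beta-1})$ with $\alpha\ge\beta>0$, and that $K$ is either ultimately decreasing or comparable at infinity to a regularly varying function. Let $X,Y$ be processes such that $|X_1|$ and $|Y_1|$ have a finite exponential moment. Then, for some $\delta>0$ and all large $T$,*

$$
(\log T)^{-\delta}\,p_Y(T)\le p_X(T)\le(\log T)^{\delta}\,p_Y(T).
$$

When $Y$ is Brownian motion, they bound the loss by $C(\log T)^{2(1+\alpha)}$ [1, Theorem 2.6]. Their proof combines four ingredients:

- the Komlós–Major–Tusnády (KMT) coupling [6], applied on two separate time intervals;
- an a priori lower bound for staying below a shrinking barrier, proved by Monroe's embedding and martingale inequalities;
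- an FKG inequality for processes with independent increments;
- the law of the time at which Brownian motion hits a line.

I know of no other proof in this generality.

More is known for $K\equiv1$ and random walks. The order $T^{-1/4}$ was found by Sinai [8] for the simple walk, and by Dembo, Ding and Gao [4] for all centred walks of finite variance. Denisov and Wachtel [5] obtained exact asymptotics under a moment of order greater than two. Those proofs use the special structure of a single integration. See [2] for a survey.

### What is new

Set all functions of time equal to zero on $(-\infty,0)$. We need only the following property of the kernel: for some constant $L>0$,

$$
\kappa(t+1)\le L\,(1+\kappa(t))\qquad\text{for all }t\in\mathbb R. \tag{1}
$$

Every kernel allowed in [1] has this property. The power bound makes $K$ locally integrable. Either regularity assumption gives $K(s+1)\le CK(s)$ for all $s$ beyond some $s_0$. Hence $\kappa(t+1)\le\kappa(s_0+1)+C\kappa(t)$.

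**Theorem 1.** *Assume (1). Let $X,Y$ be processes with $\mathbb E|X_1|^{100}+\mathbb E|Y_1|^{100}<\infty$. Then there is a constant $C$ such that*

$$
C^{-1}p_Y(T)\le p_X(T)\le C\,p_Y(T)\qquad\text{for all }T\ge0.
$$

This contains Theorems 1.1 and 2.6 of [1]. The number 100 is chosen for easy arithmetic. To my knowledge, the comparison up to constants is new for general kernels.

The main point, however, is the proof. A restart lemma (Lemma 2) implies that conditioning on survival up to time $T$ increases the probability of events in $[0,n]$ by at most a polynomial factor, *which does not depend on $T$*. So the crude coupling given by Skorokhod's embedding remains accurate after conditioning. Its error is then absorbed by one fixed Cameron–Martin shift.

The idea of first moving down and then restarting appears in [1] and [4], where it is implemented with correlation inequalities. Cameron–Martin shifts are used in [1, Section 3] to change the barrier. The cyclic shift in Lemma 2 is a classical device of fluctuation theory [9], and Lemma 3 is a moment form of the classical error bound for Skorokhod's embedding [10].

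**Conventions.** Constants $c,C>0$ depend only on $K$ and the laws of the processes, and $\|\cdot\|_r$ is the $L^r(\mathbb P)$ norm. The operator $I$ is linear, preserves order, commutes with time delays, and sends $\mathbf 1_{[u,\infty)}$ to $\kappa(\cdot-u)$ for $u\ge0$. We assume $\kappa\not\equiv0$, since otherwise $p_X\equiv1$.

## 2. The restart lemma

**Lemma 2.** *Assume (1). For every process $X$, all $a\ge1$ and all $T\ge0$,*

$$
\mathbb P\big(IX(t)\le a+a\,\kappa(t+a)\ \text{ for all }t\in J\cap[0,T-a]\big)\le Ca^2\,p_X(T). \tag{2}
$$

*If $T<a$, the condition is empty and the left side is $1$.*

*Proof.* Fix $m\ge1$ with $m\kappa(m)\ge1$, and put $n=\lceil(m+1)a\rceil$. Then

$$
a+a\kappa(t+a)\le n\kappa(t+n)\qquad(t\ge0).
$$

We will make $X$ descend below $-n$, stay there for time $n$, and then start afresh.

Fix $\eta\in(0,1]$ with $\mathbb P(X_1\le-2\eta)>0$. Put $\varepsilon=\eta/L$, $\sigma^2=\mathbb EX_1^2$ and $\ell=(1+2\sigma)n$. Define the stopping times

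$$
\rho=\inf\{t\ge1:\ X_t-X_1\notin(-\ell,\eta)\},\qquad \nu=\lceil\rho\rceil+n.
$$

Let $G$ be the event that the following three things happen.

**(i) $X\le\varepsilon$ on $[0,1]$, and $X_1\le-2\eta$.** This has positive probability, which is clear for a random walk. For a Lévy process, exchanging the increments on $[0,u]$ with those on $[u,1]$ preserves both the law and the value $X_1$. The new path takes only values of the form $X_s-X_u$ or $X_1+X_s-X_u$ with $s\in[0,1]$. So it satisfies (i) whenever $X_1\le-2\eta$ and $X_u\ge\sup_{[0,1]}X-\varepsilon$. By right-continuity, the last inequality holds for some rational $u\in[0,1]$. Thus $\{X_1\le-2\eta\}$ is covered by countably many events, each with the same probability as (i).

**(ii) $S:=X_\rho-X_1\le-\ell$.** This is gambler's ruin. By the central limit theorem there is a positive integer $N\le C\ell^2$ with $\mathbb P(|X_N|\le2\ell)\le\frac12$. Hence $\mathbb P(\rho-1>jN)\le2^{-j}$, and so $\mathbb E(\rho-1)\le2N$. Wald's identities give $\mathbb ES=0$ and $\mathbb ES^2=\sigma^2\mathbb E(\rho-1)\le Cn^2$. Since either $S\le-\ell$ or $S\ge\eta$, the Cauchy–Schwarz inequality yields

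$$
\eta=\mathbb E(\eta-S)\le\mathbb E[\eta-S;\,S\le-\ell]\le Cn\,\mathbb P(S\le-\ell)^{1/2}.
$$

So (ii) has probability at least $c/n^2$. It is independent of (i).

**(iii) $X_t-X_\rho\le2\sigma n$ for $t\in[\rho,\nu]$.** This interval has length at most $n+1$. By Kolmogorov's maximal inequality, (iii) has probability at least $\frac12$ given the past at time $\rho$.

Altogether $\mathbb P(G)\ge c/a^2$. On $G$ we have $X\le\varepsilon$ on $[0,1]$, $X\le-\eta$ on $[1,\rho]$, and $X\le-\eta-n$ on $[\rho,\nu]$. Writing $X'_t=X_{\nu+t}-X_\nu$ for $t\ge0$, we obtain on $G$

$$
X\le\varepsilon\mathbf 1_{[0,\infty)}-\eta\mathbf 1_{[1,\infty)}+X'_{\cdot-\nu}-n\mathbf 1_{[\nu-n,\infty)}.
$$

Applying $I$ gives

$$
IX(t)\le\big[\varepsilon\kappa(t)-\eta\kappa(t-1)\big]+\big[IX'(t-\nu)-n\kappa(t-\nu+n)\big].
$$

By (1), the first bracket is at most $\eta\le1$. Let $t\in J\cap[0,T]$. Since $\nu$ is an integer and $\nu\ge a$, the time $t-\nu$ is either negative or in $J\cap[0,T-a]$. So if $X'$ satisfies the condition in (2), the second bracket is at most $0$ for all such $t$, and $X\in A_T$.

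By the strong Markov property, $X'$ is a copy of $X$ independent of $G$. Hence $p_X(T)$ is at least $\mathbb P(G)$ times the left side of (2). ∎

Let $b\ge0$ and $\lambda>0$. Taking $a=1+b$, $a=1+1/\lambda$ and $a=1+T$ in (2) gives, respectively,

$$
\mathbb P(X-b\in A_T)\le C(1+b)^2\,p_X(T), \tag{3}
$$

$$
p_{\lambda X}(T)\le C(1+1/\lambda)^2\,p_X(T), \tag{4}
$$

$$
p_X(T)\ge c\,(1+T)^{-2}. \tag{5}
$$

By (4), applied to both $X$ and $\lambda X$, rescaling a process changes its survival probability by a bounded factor. **From now on we assume $\mathbb EX_1^2=1$.** It suffices to compare $X$ with a standard Brownian motion $W$.

## 3. A crude coupling

We use two textbook results.

- *Skorokhod's embedding* [3, Section 37]. There are stopping times $0=\tau_0\le\tau_1\le\cdots$ for $W$, with i.i.d. increments of mean $1$, such that $(W_{\tau_j})_{j\in\mathbb N_0}$ has the law of $(X_j)_{j\in\mathbb N_0}$.
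- *The Burkholder–Davis–Gundy (BDG) inequality* [7, Chapter IV]. For a martingale $M$ with $M_0=0$ and for $r\ge2$, the norms $\|\sup_t|M_t|\|_r$ and $\|[M]_\infty^{1/2}\|_r$ are comparable, with constants depending only on $r$. Its discrete form shows that a sum of $j$ i.i.d. centred variables in $L^r$ has $L^r$ norm $O(\sqrt j)$.

**Lemma 3.** *Suppose $\mathbb E|X_1|^{100}<\infty$. Then $X$ and $W$ can be coupled so that, for all integers $n\ge1$,*

$$
\Big\|\sup_{t\le n}|X_t-W_t|\Big\|_{100}\le Cn^{0.26}.
$$

*Proof.* Put $X_j=W_{\tau_j}$, and sample the rest of $X$ from its conditional law given these values. The martingale $W_{t\wedge\tau_1}$ is bounded in $L^2$ and ends at $X_1\in L^{100}$. So $\tau_1\in L^{50}$ by the Doob and BDG inequalities, and therefore $\|\tau_j-j\|_{50}\le C\sqrt j$.

The martingale $W_{t\wedge\tau_j}-W_{t\wedge j}$ has total quadratic variation $|\tau_j-j|$. Hence

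$$
\|X_j-W_j\|_{100}\le C\|\tau_j-j\|_{50}^{1/2}\le Cj^{1/4}.
$$

By Doob's inequality, the oscillations of $X$ and $W$ on $[j,j+1]$ are bounded in $L^{100}$. Thus $\mathbb E\sup_{[j,j+1]}|X-W|^{100}\le Cn^{25}$ for $0\le j<n$. Summing over $j$ gives the claim. ∎

## 4. Proof of Theorem 1

Use independent copies of the coupling of Lemma 3 for the increments on $[0,1],[1,2],[2,4],[4,8],\dots$, and concatenate them. In this section, **$n$ runs through $1,2,4,8,\dots$**

Let $\mathcal G_n$ be the $\sigma$-field generated by both paths up to time $n$. The increments of both processes after time $n$ are independent of $\mathcal G_n$. Put

$$
D_n=\sup_{t\le n}|X_t-W_t|,\qquad R=\sum_n\big(n^{-1/3}D_n+n^{-0.6}|W_n|\big).
$$

Summing a geometric series gives $\|D_n\|_{100}\le Cn^{0.26}$. Also $\|W_n\|_{100}\le Cn^{0.5}$.

**Step 1: given survival, $R$ is bounded in mean.** Let $Z$ be either $X$ or $W$. The event $\{Z\in A_T\}$ has positive probability by (5).

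Put $a=n+\sup_{t\le n}|Z_t|$, and $Z'_t=Z_{n+t}-Z_n$ for $t\ge0$. Then $Z'_{\cdot-n}\le Z+a$ on $[0,\infty)$, so

$$
IZ'(t)\le IZ(t+n)+a\kappa(t+n).
$$

Thus $Z\in A_T$ forces $Z'$ to satisfy the condition in (2). Since $a$ is $\mathcal G_n$-measurable and $Z'$ is a copy of $Z$ independent of $\mathcal G_n$, Lemma 2 gives

$$
\mathbb P(Z\in A_T\mid\mathcal G_n)\le Ca^2\,p_Z(T).
$$

Doob's inequality gives $\|a\|_4\le Cn$. For any $\mathcal G_n$-measurable $U\ge0$, the Jensen and Cauchy–Schwarz inequalities now yield

$$
\mathbb E[U\mid Z\in A_T]^{50}\le\mathbb E[U^{50}\mid Z\in A_T]\le C\,\mathbb E[a^2U^{50}]\le Cn^2\|U\|_{100}^{50}.
$$

That is, $\mathbb E[U\mid Z\in A_T]\le Cn^{0.04}\|U\|_{100}$. Taking $U=D_n$ and $U=|W_n|$, we find a constant $C_0$ such that, for all $T$ and both choices of $Z$,

$$
\mathbb E[R\mid Z\in A_T]\le C\sum_n\big(n^{0.3-1/3}+n^{0.54-0.6}\big)\le C_0.
$$

By Markov's inequality,

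$$
\mathbb P(Z\in A_T,\ R>r)\le\frac{C_0}{r}\,p_Z(T)\qquad(r>0). \tag{6}
$$

**Step 2: a fixed drift absorbs the coupling error.** Let

$$
h(t)=\sum_n n^{-0.6}\min(t,n)\qquad(t\ge0).
$$

For $n/2\le t\le n$ we have $h(t)\ge n^{0.4}/2$ and $|X_t-W_t|\le Rn^{1/3}$. For $t\le1$ we have $|X_t-W_t|\le R$. Since $1/3<0.4$, for each $r$ there is a finite constant $b(r)\ge0$ such that

$$
R\le r\quad\Longrightarrow\quad |X-W|\le h+b(r)\ \text{ on }[0,\infty). \tag{7}
$$

The series $h'=\sum_n n^{-0.6}\mathbf 1_{[0,n]}$ converges in $L^2(0,\infty)$, because its terms have norms $n^{-0.1}$. Put $v=\int_0^\infty h'(t)^2\,dt$. The Cameron–Martin formula [7, Chapter VIII] states that, for measurable $F\ge0$,

$$
\mathbb EF(W+h)=\mathbb E[\Lambda F(W)],\qquad \Lambda=\exp\Big(\int_0^\infty h'\,dW-\frac v2\Big).
$$

Here $\int_0^\infty h'\,dW=\sum_n n^{-0.6}W_n\ge-R$.

Set $r_0=2C_0$ and $c_0=\frac12e^{-r_0-v/2}$. Then $\Lambda\ge2c_0$ on $\{R\le r_0\}$. By (6), for both choices of $Z$,

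$$
\mathbb E[\Lambda;\ Z\in A_T,\ R\le r_0]\ge c_0\,p_Z(T). \tag{8}
$$

**Step 3: the two bounds.** Any path lying below a path of $A_T$ belongs to $A_T$. Using in turn (8), (7), the Cameron–Martin formula and (3), we get

$$
c_0\,p_X(T)\le\mathbb E[\Lambda;\ W-h-b(r_0)\in A_T]=\mathbb P(W-b(r_0)\in A_T)\le C\,p_W(T). \tag{9}
$$

In the other direction, for every $r>0$, the same facts together with (6) and $h\ge0$ give

$$
\begin{aligned}
c_0\,p_W(T)&\le\mathbb E[\Lambda;\ W\in A_T]=\mathbb P(W+h\in A_T)\\
&\le\mathbb P(X-b(r)\in A_T)+\mathbb P(W\in A_T,\ R>r)\\
&\le C(1+b(r))^2\,p_X(T)+\frac{C_0}{r}\,p_W(T).
\end{aligned}
$$

Choose $r=2C_0/c_0$ and move the last term to the left. This gives $p_W(T)\le Cp_X(T)$, and Theorem 1 is proved. ∎

## 5. Two remarks

**If one is willing to quote KMT, Lemma 2 alone gives the original theorem.** Under an exponential moment, [6] provides for each $N$ a coupling with

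$$
\mathbb P\Big(\max_{j\le N}|X_j-W_j|>C\log N+x\Big)\le Ce^{-cx}\qquad(x>0).
$$

Oscillations over unit intervals have exponential tails, by Doob's inequality. So for $T\ge2$ and $b=C\log T$ with $C$ large, a union bound gives $\mathbb P(\sup_{t\le T}|X_t-W_t|>b)\le T^{-2}$. By (3) and (5),

$$
p_W(T)\le\mathbb P(X-b\in A_T)+T^{-2}\le C(\log T)^2\,p_X(T).
$$

The same holds with $X$ and $W$ exchanged. This is the result of [1], with exponent $2$ in place of $2(1+\alpha)$.

**The choice of $J$ matters only up to constants.** This was conjectured, for suitable kernels, in [1, Section 1.4]. It holds under the hypotheses of Theorem 1.

To see this, replace $D_n$ in Section 4 by $\sup\{|X_{t-u}-W_t|:\ 0\le t\le n,\ 0\le u\le1\}$. This adds at most twice the largest oscillation of $X$ on the intervals $[j,j+1]$, $0\le j<n$. That oscillation has $L^{100}$ norm at most $Cn^{0.01}$, so Steps 1 and 2 are unchanged.

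On $\{R\le r_0\}$ we now have $W-h-b(r_0)\le X_{\cdot-u}$ for every $u\in[0,1]$. Hence $I(W-h-b(r_0))(t)\le IX(\lfloor t\rfloor)$ for all $t\ge0$. So (9) holds with $J=\mathbb N_0$ for $X$ and $J=[0,\infty)$ for $W$. Writing $J$ as a superscript and using Theorem 1,

$$
p_X^{[0,\infty)}(T)\le p_X^{\mathbb N_0}(T)\le C\,p_W^{[0,\infty)}(T)\le C'\,p_X^{[0,\infty)}(T).
$$
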